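\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,booktabs,ytableau}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\ytableausetup{boxsize=1.4em,centertableaux}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\SMT}{\operatorname{SMT}}
\newcommand{\cro}{\operatorname{cr}}
\newcommand{\ov}{\overline}

\title[Multiset tableaux and branching rules]{A short proof that multiset
tableaux encode the branching rules of diagram algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
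Colmenarejo, Orellana, Saliola, Schilling and Zabrocki insert a partition
diagram into a pair of standard multiset tableaux. They show that, for the
partition algebra and eight of its subalgebras, the resulting tableaux encode
the branching rule. We prove this for all nine algebras at once by drawing a
tableau as a set of arcs. Removing the largest letter erases at most one arc
and lengthens at most one other, and the theorem follows from a one-line
formula for the number of crossings lost.
\end{abstract}

\maketitle

\section{Introduction}

We give a short proof of the main theorem of Colmenarejo, Orellana, Saliola,
Schilling and Zabrocki \cite{COSSZ}, which says that their insertion algorithm
for partition diagrams is compatible with restriction in nine towers of diagram
algebras. The maps, the algebras and the range $n\geqslant 2k$ are the same as
in \cite{COSSZ}.

\medskip

The Robinson--Schensted--Knuth (RSK) algorithm \cite{Schensted,Knuth} turns a
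permutation into two standard tableaux, that is, into two paths in the Bratteli
diagram of the symmetric groups. Martin and Rollet \cite{MR} and Halverson and
Lewandowski \cite{HL} found analogues that turn a partition diagram into two
paths, called vacillating tableaux. Tableaux filled with sets later gave a
second model for the irreducible representations of the partition algebra and
its subalgebras \cite{OZ,BH,HJ}.

The insertion of \cite{COSSZ} produces these tableaux directly, and a map
$\phi$, which removes the largest letter, leads from them back to paths. The
proof that $\phi$ follows the branching rules \cite[Theorem~6.13]{COSSZ} treats
planar tableaux and matching tableaux separately, splitting each according to
the position of the largest letter, and then examines four pairs of algebras in
turn.

We replace this analysis by one lemma. Each of the nine algebras is specified
by a set of permitted \emph{types} of letters and by whether crossings are
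forbidden. The same two pieces of data specify its tableaux and its branching
rule. The map $\phi$ preserves the types of the remaining letters, and its
effect on crossings is given by Equation~\eqref{eq:cross}. The resulting
Lemma~\ref{lem:key} is an equivalence, so it proves both parts of the theorem.
In particular it shows that every edge of the Bratteli diagram comes from a
tableau, a direction left implicit in \cite{COSSZ}.

\medskip

The closest earlier work is that of Chen, Deng, Du, Stanley and Yan
\cite[Sections~2 and~3]{CDDSY}, which extends a construction of Sundaram
\cite{Sundaram}. The pairs in Section~\ref{ssec:smt} and the four types of
letters are theirs, and once first rows are removed, $\phi$ becomes one step of
their bijection. Arcs with no right endpoint, and their crossings, come from
Burrill, Elizalde, Mishna and Yen \cite{BEMY}; they are related to walks ending
in a single row in \cite{BCFMM}. The insertion into paths is restricted to
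subalgebras in \cite{HL,HD}. For planarity, \cite{HL} and \cite{BCFMM} rely on
the crossing theorem of \cite{CDDSY}, which is proved by tracking auxiliary
words and applying Schensted's theorem on decreasing subsequences, or by growth
diagrams \cite{Krattenthaler}.

Our contribution is to treat the tableaux of \cite{COSSZ} in this language, and
to observe that Equation~\eqref{eq:cross} makes both the case analysis and the
crossing theorem unnecessary. We assume only the classical RSK algorithm and
the published branching rules, which are also the inputs of the original proof.

\medskip

Section~\ref{sec:tableaux} introduces the tableaux and their arcs, and
Section~\ref{sec:rsk} lists the facts about RSK that we use.
Section~\ref{sec:algebras} constructs the insertion, identifies its image on
each subalgebra, and proves the main result, Theorem~\ref{thm:main}, together
with the dimension formulas. Results of \cite{COSSZ} are numbered as in the
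arXiv version.

\section{Multiset Tableaux}
\label{sec:tableaux}

Throughout, $n\geqslant 1$ and $k\geqslant 0$ are integers with
$n\geqslant 2k$, and $[k]=\{1,\dots,k\}$. With $n$ fixed, everything said for
$k$ also applies to smaller values of $k$.

\subsection{Partitions and steps}
\label{ssec:steps}
We write $\ov\lambda$ for the partition $\lambda$ without its first row, and
$\tau\to\lambda$ if $\lambda$ is $\tau$ with one cell added. A \defn{row} is a
partition with at most one part, or a tableau of such a shape.

A \defn{step} from $\alpha$ to $\beta$ is a triple of partitions
$(\alpha,\rho,\beta)$ with $\alpha\supseteq\rho\subseteq\beta$ such that
\[
   \varepsilon=|\alpha|-|\rho| \qquad\text{and}\qquad \delta=|\beta|-|\rho|
\]
lie in $\{0,1\}$. Its \defn{type} is the word $\varepsilon\delta$.

Suppose $|\alpha|<k$, and put new first rows under $\alpha,\rho,\beta$ to bring
their sizes to $n,n-1,n$. These first rows have length at least $k$, so the
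results are partitions. Hence, for $\mu,\lambda\vdash n$ with $|\ov\mu|<k$, the
map $\tau\mapsto(\ov\mu,\ov\tau,\ov\lambda)$ is a bijection from the partitions
$\tau$ with $\tau\to\mu$ and $\tau\to\lambda$ to the steps from $\ov\mu$ to
$\ov\lambda$.

\subsection{Standard multiset tableaux}
\label{ssec:smt}
Let $\lambda\vdash n$. Place the blocks of a set partition of $[k]$ in distinct
cells of $\lambda$ and leave the other cells empty. The result is a
\defn{standard multiset tableau} if rows weakly increase and columns strictly
increase, where sets are compared by their maxima and $\max\emptyset=0$. These
tableaux form the set $\SMT(\lambda,k)$. We draw the first row at the bottom,
and call a block \defn{upper} if it is not in the first row.

A \defn{partial tableau} is a filling of a partition by distinct integers that
increase along rows and columns. Empty cells of $T\in\SMT(\lambda,k)$ occur
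only in the first row, so the maxima of the upper blocks form a partial tableau
$U(T)$ of shape $\ov\lambda$.

The tableau $T$ is determined by its set partition and $U(T)$, because the
first row must consist of empty cells followed by the remaining blocks in
order. Conversely, any set partition of $[k]$, together with any partial
tableau on some of its block maxima, defines a standard multiset tableau with
$n$ cells. Indeed, at least $n-k\geqslant k$ cells are empty, so every cell of
the second row stands on an empty cell. We identify $T$ with this pair.

\subsection{Arcs, types and crossings}
\label{ssec:arcs}
Adjoin the symbol $\infty$, larger than every integer, to each upper block of
$T$. The \defn{arcs} of $T$ are the pairs $(i,j)$, $i<j$, of consecutive
elements of a block after this is done. Thus $(i,\infty)$ is an arc exactly
when $i$ is an entry of $U(T)$.

The \defn{type} of a letter $i\in[k]$ is $\varepsilon\delta$, where
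$\varepsilon$ is the number of arcs ending at $i$ and $\delta$ is the number
starting at $i$. With block sizes not counting $\infty$, we have:
\begin{itemize}
  \item type $00$ occurs if and only if some first-row block has size $1$;
  \item type $10$ occurs if and only if some first-row block has size at
        least $2$;
  \item type $11$ occurs if and only if some first-row block has size at least
        $3$ or some upper block has size at least $2$.
\end{itemize}

A \defn{crossing} is a pair of arcs $(i,j)$, $(i',j')$ with $i<i'<j<j'$. In
particular, two arcs ending at $\infty$ do not cross. Let $\cro(T)$ be the
number of crossings. We call $T$ \defn{planar} if $\cro(T)=0$ and $U(T)$ is a
row.

\begin{example}
\label{ex:T}
The tableau
\[
  T=\begin{ytableau} 14 & 5 \\ {} & {} & \cdots & {} & 2 & 36 \end{ytableau}
\]
has arcs $(1,4)$, $(3,6)$, $(4,\infty)$, $(5,\infty)$. The letters
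$1,\dots,6$ have types $01,00,01,11,01,10$. The arc $(3,6)$ crosses the other
three, and $\cro(T)=3$.
\end{example}

\section{The RSK correspondence}
\label{sec:rsk}

Let $U$ be a partial tableau and $a$ an integer not in $U$. The \defn{row
insertion} $U\leftarrow a$ appends $a$ to the first row if no entry there is
larger. Otherwise $a$ replaces the smallest larger entry, which is inserted in
the next row by the same rule. We use two classical facts \cite{Schensted}.
\begin{enumerate}
  \item[(R1)] If $W$ is a partial tableau of shape $\alpha$ and
  $\rho\to\alpha$, then $W=U\leftarrow a$ for exactly one pair $(U,a)$ with $U$
  of shape $\rho$.
  \item[(R2)] Let $X$ and $Y$ be finite sets of integers. Given a bijection
  $w\colon X\to Y$, start from the empty tableau, insert the values $w(x)$ in
  increasing order of $x$, and record $x$ in the corresponding new cell of a
  second tableau. This is a bijection from the maps $w$ to the pairs of partial
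  tableaux of equal shape with sets of entries $Y$ and $X$.
\end{enumerate}
A third fact is immediate from the definition.
\begin{enumerate}
  \item[(R3)] If $U$ is a row, then $U\leftarrow a$ is a row if and only if no
  entry of $U$ exceeds $a$. Consequently the shape in (R2) is a row if and only
  if $w$ is increasing.
\end{enumerate}

\section{Application: Diagram Algebras}
\label{sec:algebras}

A \defn{diagram} is a set partition $\pi$ of
$\{1,\dots,k\}\cup\{\ov1,\dots,\ov k\}$. We place the unbarred vertices along
the top of a rectangle and the barred ones along the bottom, from left to
right. A block is \defn{propagating} if it meets both sides. The diagram is
\defn{planar} if its blocks are the components of a graph drawn in the
rectangle without crossings. The diagrams form a basis of the partition algebra
$P_k(n)$.

\subsection{The correspondence}
A diagram $\pi$ induces a set partition $\pi^+$ of the top and, after bars are
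dropped, a set partition $\pi^-$ of the bottom. For each propagating block with
rightmost top vertex $x$ and rightmost bottom vertex $\ov y$, set $w(x)=y$. Let
$P$ and $Q$ be the insertion and recording tableaux of $w$. In the notation of
Section~\ref{ssec:smt}, put
\[
    T^-=(\pi^-,P), \qquad T^+=(\pi^+,Q).
\]
This is the insertion of \cite{COSSZ}, with each set represented by its
maximum.

\begin{theorem}[{\cite[Theorem~6.3]{COSSZ}}]
\label{thm:insertion}
The map $\pi\mapsto(T^-,T^+)$ is a bijection from diagrams to
$\bigcup_{\lambda\vdash n}\SMT(\lambda,k)\times\SMT(\lambda,k)$.
\end{theorem}

\begin{proof}
We argue as in \cite{COSSZ}. A diagram amounts to two set partitions
$\pi^+,\pi^-$ of $[k]$ and a bijection $w$ from some block maxima of $\pi^+$ to
some block maxima of $\pi^-$. Apply (R2).
\end{proof}

\subsection{Restriction to subalgebras}
From now on $A_k$ is one of the nine algebras in Table~\ref{tab:algebras}. The
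first column lists the partition, rook-Brauer, Brauer, rook and symmetric group
algebras, each spanned by the diagrams described in its line. The planar ones
among those diagrams span the algebras of the second column: the planar
partition, Motzkin, Temperley--Lieb and planar rook algebras. We call these
four algebras \defn{planar}.

\begin{table}[ht]
\caption{The nine algebras and their sets of types.}
\label{tab:algebras}
\begin{tabular}{llll}
\toprule
Algebra & Planar version & Blocks of the diagrams & Types $\Sigma$ \\
\midrule
$P_k(n)$        & $P\!P_k(n)$ & arbitrary                         & $00,01,10,11$\\
$R\!B_k(n)$     & $M_k(n)$    & size $1$ or $2$                   & $00,01,10$\\
$B_k(n)$        & $T\!L_k(n)$ & size $2$                          & $01,10$\\
$R_k(n)$        & $P\!R_k(n)$ & size $1$, or propagating of size $2$ & $00,01$\\
$\mathbb{C}S_k$ &             & propagating of size $2$           & $01$\\
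\bottomrule
\end{tabular}
\end{table}

As in \cite{COSSZ}, let $\SMT_{A_k}(\lambda)$ be the set of tableaux of shape
$\lambda$ that the insertion produces from diagrams of $A_k$.

\begin{definition}
A tableau is \defn{admissible} if all its letters have types in $\Sigma$ and,
when $A_k$ is planar, it is planar. A step $(\alpha,\rho,\beta)$ is
\defn{admissible} if its type is in $\Sigma$ and, when $A_k$ is planar, $\beta$
is a row.
\end{definition}

\begin{lemma}
\label{lem:image}
A diagram $\pi$ lies in $A_k$ if and only if $T^-$ and $T^+$ are admissible.
Hence $\SMT_{A_k}(\lambda)$ is the set of admissible tableaux in
$\SMT(\lambda,k)$.
\end{lemma}

\begin{proof}
The first-row blocks of $T^\pm$ are the non-propagating blocks of $\pi$, and
the upper blocks are the halves of the propagating ones. By the list in
Section~\ref{ssec:arcs}, the types $00$, $10$ and $11$ occur in at least one of
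$T^\pm$ exactly when $\pi$ has, respectively, a block of size $1$, a
non-propagating block of size at least $2$, and a block of size at least $3$.
So the last two columns of Table~\ref{tab:algebras} impose the same condition.

For planarity, order the vertices around the rectangle as
$1,\dots,k,\ov k,\dots,\ov1$, view them on a circle, and join consecutive
vertices of each block by a chord. If no two chords cross, this is a planar
drawing of $\pi$. If two cross, then two blocks alternate around the boundary
and no planar drawing exists.

The chords are the finite arcs of $T^+$, the finite arcs of $T^-$, and the
chords from $x$ to $\ov{w(x)}$. A top chord never crosses a bottom chord. A top
chord $(i,j)$ crosses the chord from $x$ to $\ov{w(x)}$ exactly when $i<x<j$,
that is, when it crosses $(x,\infty)$ in $T^+$; the bottom is symmetric. Two
chords of the third kind cross exactly when they form an inversion of $w$. Thus
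$\pi$ is planar if and only if $\cro(T^+)=\cro(T^-)=0$ and $w$ is increasing.
By (R3), this says that $T^+$ and $T^-$ are planar.

For the last assertion, note that every pair $(T,T)$ comes from a diagram by
Theorem~\ref{thm:insertion}.
\end{proof}

Counting the diagrams of $A_k$ gives the following.

\begin{cor}[{\cite[Corollary~6.8]{COSSZ}}]
We have $\dim A_k=\sum_{\lambda\vdash n}\bigl(\#\SMT_{A_k}(\lambda)\bigr)^2$.
\end{cor}

\subsection{From tableaux to Bratteli diagrams}
The algebras $A_0\subseteq A_1\subseteq\dots\subseteq A_k$ are semisimple
\cite[Section~2.3]{HJ}. Their \defn{Bratteli diagram} has a vertex $\beta$ at
level $j$ for each irreducible representation $V^\beta_{A_j}$. The number of
edges from $\alpha$ at level $j-1$ to $\beta$ at level $j$ is the multiplicity
of $V^\alpha_{A_{j-1}}$ in $V^\beta_{A_j}$.

Table~\ref{tab:branching} states the known branching rules, with references in
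the order of the algebras. For a planar algebra the vertices are the rows of
the stated sizes; for the others they are all partitions of those sizes. Each
way of carrying out the stated move gives one edge.

\begin{table}[ht]
\caption{The branching rules.}
\label{tab:branching}
\small
\begin{tabular}{llp{50mm}l}
\toprule
Algebras & Sizes at level $j$ & Move from $\alpha$ to $\beta$ & References\\
\midrule
$P$, $P\!P$ & $0,1,\dots,j$ & remove at most one cell, then add at most one cell
   & \cite{HR}\\
$R\!B$, $M$ & $0,1,\dots,j$ & stay, add a cell, or remove a cell
   & \cite{HD}, \cite{BHM}\\
$B$, $T\!L$ & $j,j-2,\dots$ & add a cell or remove a cell
   & \cite{Wenzl}, \cite{Jones}\\
$R$, $P\!R$ & $0,1,\dots,j$ & stay or add a cell
   & \cite{Halverson}, \cite{FHH}\\
$\mathbb{C}S$ & $j$ & add a cell & classical\\
\bottomrule
\end{tabular}
\end{table}

Staying, adding a cell, removing a cell, and removing and then adding a cell
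are the steps of types $00$, $01$, $10$ and $11$. So all nine rules say the
same thing:
\begin{equation}
\label{eq:branching}
\text{the edges from a vertex $\alpha$ to the next level are the admissible
steps from $\alpha$.}
\end{equation}

We now recall the map $\phi$ of \cite{COSSZ}. Let $k\geqslant1$ and
$T\in\SMT(\lambda,k)$. The block $B$ containing $k$ is the largest entry of
$T$, so it occupies a corner. Delete that cell and let $\tau$ be the remaining
shape. If $B=\{k\}$, add an empty cell at the start of the first row. Otherwise
row insert $B\setminus\{k\}$, beginning in the second row. Call the result $S$
and its shape $\mu$, and set $\phi(T)=(S,\tau)$.

Write $(\alpha,\rho,\beta)=(\ov\mu,\ov\tau,\ov\lambda)$, and let $U'$ be $U(T)$
with the entry $k$ deleted if it is present. Then $U'$ has shape $\rho$. In the
terms of Section~\ref{ssec:smt}, we obtain $S$ by removing $k$ from the set
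partition and setting
\begin{equation}
\label{eq:U}
  U(S)=\begin{cases}
     U' & \text{if $B=\{k\}$},\\
     U'\leftarrow a & \text{if $B\neq\{k\}$, where $a=\max(B\setminus\{k\})$}.
  \end{cases}
\end{equation}

\begin{example}
For $T$ as in Example~\ref{ex:T} we have $a=3$ and
\[
  S=\begin{ytableau} 14 \\ 3 & 5 \\ {} & {} & \cdots & {} & 2 \end{ytableau}\,.
\]
The step is $\bigl((2,1),(2),(2)\bigr)$. It has type $10$, as does the letter
$6$ in $T$. The arc $(3,6)$ has become $(3,\infty)$ and has lost its crossings
with $(4,\infty)$ and $(5,\infty)$.
\end{example}

\begin{prop}[{\cite[Proposition~6.11]{COSSZ}}]
\label{prop:phi}
The map $\phi$ is a bijection from $\SMT(\lambda,k)$ to the set of pairs
$(S,\tau)$ such that $S\in\SMT(\mu,k-1)$ for some $\mu\vdash n$, and
$\tau\to\mu$ and $\tau\to\lambda$.
\end{prop}

\begin{proof}
Given $(S,\tau)$, we solve Equation~\eqref{eq:U} for $T$. If $\rho=\alpha$,
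then $B=\{k\}$ and $U'=U(S)$. Otherwise (R1) determines $U'$ and $a$, and $B$
is the block of $a$ with $k$ added. Next, $U(T)$ is $U'$ with $k$ placed in the
cell $\beta/\rho$, if there is one. This is a partial tableau of shape
$\ov\lambda$ whose entries are block maxima, so there is exactly one solution.
\end{proof}

\begin{lemma}
\label{lem:key}
Let $\phi(T)=(S,\tau)$. Then $T$ is admissible if and only if both $S$ and the
step $(\alpha,\rho,\beta)$ are admissible.
\end{lemma}

\begin{proof}
The arcs of $S$ arise from those of $T$ by two changes. The arc $(k,\infty)$,
present exactly when $\beta\ne\rho$, is erased. The arc $(a,k)$, present
exactly when $\alpha\ne\rho$, is lengthened to $(a,\infty)$. Hence the letters
$1,\dots,k-1$ keep their types, and the type of $k$ is the type of the step.

It remains to show that $T$ is planar if and only if $S$ is planar and $\beta$
is a row. Both conditions require $\beta$ to be a row, so assume this. Then
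$U'$ is a row. The arc $(k,\infty)$ crosses nothing. So if $B=\{k\}$, then
$\cro(S)=\cro(T)$ and $U(S)=U'$, and we are done.

Otherwise $(a,k)$ is lengthened. The only comparison between endpoints that
changes is $k<\infty$, which becomes an equality. Thus no crossing is created,
and the crossings lost are those of $(a,k)$ with the arcs $(p,\infty)$,
$a<p<k$:
\begin{equation}
\label{eq:cross}
    \cro(T)=\cro(S)+\#\{\,p\in U' \mid p>a\,\}.
\end{equation}
By (R3), the last term vanishes exactly when $U(S)=U'\leftarrow a$ is a row. So
$\cro(T)=0$ if and only if $S$ is planar.
\end{proof}

\begin{theorem}[{\cite[Theorem~6.13]{COSSZ}}]
\label{thm:main}
Let $A_k$ be one of the algebras in Table~\ref{tab:algebras}, with
$k\geqslant1$ and $n\geqslant2k$, and let $\lambda,\mu\vdash n$.
\begin{enumerate}
  \item If $T\in\SMT_{A_k}(\lambda)$ and $\phi(T)=(S,\tau)$ with $S$ of shape
  $\mu$, then $S\in\SMT_{A_{k-1}}(\mu)$.
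  \item For every $S\in\SMT_{A_{k-1}}(\mu)$, the Bratteli diagram has exactly
  \[
     \#\{\,T\in\SMT_{A_k}(\lambda)\mid \phi(T)=(S,\tau)\text{ for some }\tau\,\}
  \]
  edges from $\ov\mu$ at level $k-1$ to $\ov\lambda$ at level $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:image}, the tableaux in question are the admissible ones, so
(1) is part of Lemma~\ref{lem:key}. In (2), Proposition~\ref{prop:phi} and
Section~\ref{ssec:steps} match the tableaux $T\in\SMT(\lambda,k)$ that are sent
to $S$ with the steps from $\ov\mu$ to $\ov\lambda$. By Lemma~\ref{lem:key},
the admissible tableaux are matched with the admissible steps. Repeated use of
the same lemma shows that $\ov\mu$ is reached from $\emptyset$ by $k-1$
admissible steps, so it is a vertex at level $k-1$. Now apply
\eqref{eq:branching}.
\end{proof}

A \defn{vacillating tableau} of shape $\lambda$ is a sequence
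\[
  (n)=\lambda^{(0)}\leftarrow\lambda^{(\frac12)}\to\lambda^{(1)}
  \leftarrow\cdots\to\lambda^{(k)}=\lambda .
\]
Removing first rows turns it into $k$ consecutive steps from $\emptyset$ to
$\ov\lambda$.

\begin{cor}[{\cite[Proposition~6.14 and Corollary~6.16]{COSSZ}}]
Iterating $\phi$ gives a bijection from $\SMT_{A_k}(\lambda)$ to the
vacillating tableaux of shape $\lambda$ whose $k$ steps are all admissible,
that is, to the paths from level $0$ to $\ov\lambda$ at level $k$ in the
Bratteli diagram. If $\ov\lambda$ is a vertex at level $k$, then
\[
   \dim V^{\ov\lambda}_{A_k}=\#\SMT_{A_k}(\lambda).
\]
\end{cor}

\begin{proof}
For $k=0$ the only tableau is a row of $n$ empty cells. The bijection follows
by induction from Proposition~\ref{prop:phi} and Lemma~\ref{lem:key}.
Restricting one level at a time down to $A_0=\mathbb{C}$ shows that the number
of paths is the dimension.
\end{proof}

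\begin{remark}
The description of $\SMT_{A_k}(\lambda)$ by blocks in
\cite[Lemma~6.6]{COSSZ} was not needed above, but it also follows from
Lemma~\ref{lem:image}. Its conditions on block sizes are given by the list in
Section~\ref{ssec:arcs}. Its planarity condition asks for at most two rows and
forbids two configurations:
\begin{enumerate}
  \item[(i)] two first-row blocks that \defn{alternate}, meaning that there are
  $x<y<z<t$ with $x,z$ in one block and $y,t$ in the other;
  \item[(ii)] a letter of an upper block lying between two letters of another
  block.
\end{enumerate}
We check that (i) or (ii) occurs exactly when $\cro(T)>0$. Adjoin $\infty$ to
the upper blocks. Configuration (ii) then gives an alternation with $t=\infty$.
Conversely, an alternation gives (ii) if the block of $y$ is upper. If that
block is not upper, then $t$ is finite, and we get (ii) or (i) according to
whether the block of $z$ is upper. Finally, two crossing arcs give an
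alternation. Given an alternation, take the arc $(y',t')$ of the block of $y$
with $y'<z<t'$, and then the arc $(x',z')$ of the block of $x$ with
$x'<y'<z'$. These cross, since $z'\leqslant z<t'$.
\end{remark}

\end{document}
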